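\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{them}{Theorem}
\renewcommand{\thethem}{\Alph{them}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\silp}{silp}
\DeclareMathOperator{\spli}{spli}
\newcommand{\sid}{\operatorname{id}_{\Sigma}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Direct sums of finite injective dimension and rigidity of Tor}
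\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ be a module over an arbitrary ring, and suppose that all direct sums of copies of $N$ have injective dimension at most $n$. We show that $\Tor$ with the powers of the character module of $N$ is rigid: vanishing in $n$ consecutive degrees propagates down to degree $n+1$. This gives an exact criterion for the bound $n$ to hold on the whole definable class generated by $N$. In particular, over a coherent ring the bound depends only on the first-order theory of $N$. Taking $N=R$, we obtain a necessary and sufficient condition for a commutative ring with $\silp R$ finite to satisfy the Gedrich--Gruenberg equality $\silp R=\spli R$. We verify the condition under a hypothesis weaker than $\aleph_1$-coherence, but do not decide whether it always holds.
\end{abstract}

\maketitle

\section{Introduction}

Gedrich and Gruenberg~\cite{GG} attached two numbers to a ring $R$. The first, $\silp R$, is the supremum of the injective dimensions of the projective left modules. The second, $\spli R$, is the supremum of the projective dimensions of the injective left modules. They showed that the two agree when both are finite, and asked whether they always agree. For general rings the answer has recently turned out to be no; see Chen and Ding~\cite{CD} and Shaul~\cite{Shaul}. The question remains for commutative rings, and more generally for rings isomorphic to their opposites. Here equality is known for commutative Noetherian rings by Jensen~\cite{Jensen2}, for $\aleph_0$-Noetherian rings by Emmanouil~\cite{Em2}, and for $\aleph_1$-coherent rings by Dai and Zhang~\cite{DZ}. For group rings see~\cite{ZD}.

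The difficulty is to turn the vanishing of $\Ext^j_R(M,-)$ on free modules into the vanishing of $\Tor_j^R(-,M)$ on injective modules. The Noetherian and coherence hypotheses above accomplish this by bounding the size of the syzygies of $M$. In this paper we prove a theorem of this kind in which the ring and the syzygies may have any size.

\subsection{Rigidity and definable classes}

Nothing is gained by restricting to free modules, so let $N$ be any left $R$-module. Write $\sid N$ for the supremum of the injective dimensions of the direct sums $N^{(J)}$. Let $N^+$ be the character module of $N$, and let $\Def(N)$ be the definable class generated by $N$. The main result is the following.

\begin{them}\label{A}
Let $R$ be any ring and suppose $\sid N\le n$. Let $M$ be a left $R$-module and $s>n$ an integer such that
\[
\Tor_j^R((N^+)^I,M)=0\quad\text{for all sets $I$ and all $j$ with } s-n<j\le s. \tag{$*$}
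\]
Then $\Ext^j_R(M,K)=0$ and $\Tor^R_j(K^+,M)=0$ for all $K\in\Def(N)$ and all $j$ with $n<j\le s$.
\end{them}

Say that $M$ has a \emph{gap} (for $N$ and $n$) if $(*)$ holds for some $s>n$. The point is that $s$ may be arbitrarily large, and may vary with $M$, while the conclusion always reaches degree $n+1$.

For $n=0$ condition $(*)$ is empty, and we recover the classical fact that $\Def(N)$ consists of injective modules when $N$ is $\Sigma$-injective. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS} proved the analogous fact for $\Sigma$-cotorsion modules; see also~\cite{CEF} for the cotorsion dimension of direct sums. Theorem~\ref{A} tells us exactly when the analogue holds for injective dimension $n$.

\begin{them}\label{B}
For a module $N$ over any ring, the following are equivalent.
\begin{enumerate}
\item Every module in $\Def(N)$ has injective dimension at most $n$.
\item $\sid N\le n$, and every finitely presented cyclic module has a gap.
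\end{enumerate}
Moreover, if $\sid N\le n$, then a module has a gap whenever it has a free resolution in which some $n+3$ consecutive terms, in degrees at least $n$, have rank at most $\aleph_1$.
\end{them}

So over a left coherent ring, elementarily equivalent modules have the same $\sid$.

\subsection{The invariants silp and spli}

Since $\silp R=\sid R$, we get the following.

\begin{them}\label{C}
Let $R$ be a ring isomorphic to its opposite, for example a commutative ring, and suppose $\silp R=n<\infty$. Then exactly one of the following holds.
\begin{enumerate}
\item $\spli R=n$.
\item There are a finitely generated left ideal $\mathfrak a$ and an injective right module $E$ such that $\Tor^R_j(E,R/\mathfrak a)\neq0$ for $j=n+1$, and for at least one $j$ among any $n$ consecutive integers greater than $n$.
\end{enumerate}
In particular \textup{(1)} holds if every finitely presented cyclic module has a free resolution as in the last sentence of Theorem~\ref{B}.
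\end{them}

The last statement contains the $\aleph_1$-coherent case, and it places no restriction on the other terms of the resolutions. We should say plainly that Theorem~\ref{C} falls short of settling the Gedrich--Gruenberg problem for commutative rings. We neither exclude alternative~(2) nor give an example of it.

The set-theoretic tools in the proof are borrowed. The stationary set argument is that of Eklof and Fuchs~\cite{EF}. Its combination with Shelah's singular compactness theorem, for classes closed under direct sums, comes from the theory of tilting modules~\cite{BET,ST} and from~\cite{SS}. The countable case follows Emmanouil~\cite{Em1} and Bazzoni and Herbera~\cite{BH}. In tilting theory one runs a descending induction which starts at the end of a finite projective resolution. Our resolutions are infinite, and their small subcomplexes need not be exact. The new step is Lemma~\ref{key}, which shows that a gap can serve as the start of the induction.

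The paper is organized as follows. Section~\ref{sec-prelim} fixes notation and treats countable complexes. Section~\ref{sec-filt} proves a descent statement for the cohomology of subcomplexes. Theorem~\ref{A} is proved in Section~\ref{sec-rigid}, Theorem~\ref{B} in Section~\ref{sec-def}, and Theorem~\ref{C} in Section~\ref{sec-silp}. We work in ZFC throughout.

\section{Preliminaries}\label{sec-prelim}

Rings have an identity, and modules are left modules unless stated otherwise. We put $K^+=\Hom_{\mathbb Z}(K,\mathbb{Q/Z})$. We fix a module $N$ and let $\B$ be the class of all direct sums of copies of $N$.

\subsection{Definable classes}

The class $\Def(N)$ is the smallest class containing $N$ and closed under products, direct limits and pure submodules. It contains $\B$. We use the following standard facts; see~\cite[Section~3.4]{Prest}.

\begin{fact}\label{def}
An implication between two positive primitive (pp) formulas which holds in $N$ holds in every member of $\Def(N)$. The class $\Def(N)$ is closed under pure quotients and under $K\mapsto K^{++}$. The canonical map $K\to K^{++}$ is a pure monomorphism.
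\end{fact}

\subsection{Cellular complexes}

A \emph{cellular complex} is a bounded chain complex $C$, concentrated in nonnegative degrees, with a decomposition of each $C_j$ as a direct sum of nonzero finitely presented modules. We call these summands the \emph{cells}. A \emph{cellular subcomplex} is a subcomplex spanned by a set of cells. It is a degreewise direct summand, and the quotient by it is cellular. The words \emph{finite} and \emph{countable} will refer to the number of cells. Every finite set of cells lies in a finite cellular subcomplex.

We write $Z^j(C,K)$ and $H^j(C,K)$ for the cocycles and cohomology of $\Hom_R(C,K)$, and $\delta$ for its differential. A cochain on a cellular subcomplex can be extended by zero on the remaining cells. Hence coboundaries always extend to coboundaries, and the long exact sequence gives the following.

\begin{lemma}\label{restrict}
Let $D\subseteq C$ be a cellular subcomplex and $K$ a module.
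\begin{enumerate}
\item If $H^j(C/D,K)=0$, then $Z^{j-1}(C,K)\to Z^{j-1}(D,K)$ is onto.
\item If this map is onto and $H^j(C,K)=0$, then $H^j(C/D,K)=0$.
\end{enumerate}
\end{lemma}

We also need Eklof's lemma in the following form.

\begin{lemma}\label{eklof}
Let $C$ be the union of a continuous well-ordered chain of cellular subcomplexes $C^\alpha$ with $C^0=0$. If $H^j(C^{\alpha+1}/C^\alpha,K)=0$ for all $\alpha$, then $H^j(C,K)=0$.
\end{lemma}

\begin{proof}
Given a cocycle $c$, we construct compatible cochains $b^\alpha$ with $\delta b^\alpha=c$ on $C^\alpha$, taking unions at limit ordinals. If $b$ extends $b^\alpha$ to $C^{\alpha+1}$, then $c-\delta b$ is a cocycle on $C^{\alpha+1}/C^\alpha$. It equals $\delta b'$ for some $b'$ vanishing on $C^\alpha$, and we put $b^{\alpha+1}=b+b'$.
\end{proof}

\subsection{Exactness relative to $N$}

A cochain on a finite cellular complex is a finite tuple of elements subject to finitely many linear equations. Being a cocycle, being a coboundary, and extending to a cocycle on a given larger finite complex are all pp conditions on this tuple.

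\begin{lemma}\label{uniform}
For a cellular complex $C$ and an integer $j$, the following are equivalent.
\begin{enumerate}
\item $H_j((N^+)^I\otimes_RC)=0$ for every set $I$.
\item Every finite cellular subcomplex $F$ lies in a finite cellular subcomplex $F'$ such that $H^j(F',N)\to H^j(F,N)$ is zero.
\item $H_j(K^+\otimes_RC)=0$, or equivalently $H^j(C,K^{++})=0$, for all $K\in\Def(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finitely presented $A$ we have $K^+\otimes_RA\cong\Hom_R(A,K)^+$. Hence
\[
H_j(K^+\otimes_RC)\cong\varinjlim_F H^j(F,K)^+,
\]
where $F$ runs over the finite cellular subcomplexes. Taking $K=N^{(I)}$ identifies the group in (1) with $\varinjlim_F(H^j(F,N)^+)^I$, and shows that (3) implies (1).

Assume (1), fix $F$, and take $I=H^j(F,N)^+$. The element which lists all characters of $H^j(F,N)$ dies at some $F'$. So every character vanishes on the image of $H^j(F',N)$, which proves (2). Finally, the vanishing in (2) is an implication between pp formulas. It therefore holds for each $K\in\Def(N)$, which gives (3).
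\end{proof}

When these conditions hold we say that $C$ is \emph{$N$-exact in degree $j$}.

\begin{lemma}\label{countable}
Let $C$ be a countable cellular complex with
\[
H^j(C,N^{(\omega)})=0=H^{j+1}(C,N^{(\omega)}).
\]
Then $C$ is $N$-exact in degree $j$, and $H^j(C,K)=0$ for all $K\in\Def(N)$.
\end{lemma}

\begin{proof}
Write $C$ as the union of an increasing sequence of finite cellular subcomplexes $F_m$. For every module $K$ there are exact sequences
\[
0\to{\varprojlim}^1H^{i-1}(F_m,K)\to H^i(C,K)\to\varprojlim H^i(F_m,K)\to0.
\]
We have $H^i(F_m,N^{(\omega)})=H^i(F_m,N)^{(\omega)}$. By~\cite{Em1}, a tower $(A_m)$ of abelian groups is Mittag-Leffler if and only if ${\varprojlim}^1A_m^{(\omega)}=0$. So the towers $H^{j-1}(F_m,N)$ and $H^j(F_m,N)$ are Mittag-Leffler. The second has limit zero, so its stable images are zero. This is condition (2) of Lemma~\ref{uniform}, and it implies $\varprojlim H^j(F_m,K)=0$ for $K\in\Def(N)$.

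Since coboundaries extend, the Mittag-Leffler condition for the first tower says the following. For each $m$ there is $m'$ such that, for all $m''\geq m'$, a $(j-1)$-cocycle on $F_m$ which extends to a cocycle on $F_{m'}$ also extends to one on $F_{m''}$. These are implications between pp formulas. Hence the tower $H^{j-1}(F_m,K)$ is Mittag-Leffler too, and $H^j(C,K)=0$.
\end{proof}

\subsection{Singular compactness}

A module is \emph{$\mathcal S$-filtered} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, whose consecutive quotients are isomorphic to members of $\mathcal S$. We use this form of Shelah's theorem; see~\cite[Theorem~7.29]{GT}.

\begin{fact}\label{shelah}
Let $\mathcal S$ be a set of countably presented modules over some ring. Let $X$ be a module whose least number of generators is a singular cardinal $\kappa$. Suppose that for each regular $\rho$ with $\aleph_0<\rho<\kappa$ there is a family of $\mathcal S$-filtered submodules of $X$, each generated by fewer than $\rho$ elements, with the following properties. The family contains $0$, it is closed under unions of well-ordered chains of length less than $\rho$, and every subset of $X$ of cardinality less than $\rho$ lies in one of its members. Then $X$ is $\mathcal S$-filtered.
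\end{fact}

\section{Filtrations and almost all subcomplexes}\label{sec-filt}

In this section we assume nothing about injective dimension, and no complex is assumed to be exact. We fix a finite set $\Gamma$ of positive integers.

\begin{definition}
A complex $C$ is \emph{$\Gamma$-acyclic} if $H^j(C,B)=0$ for all $j\in\Gamma$ and $B\in\B$. It is \emph{$\Gamma$-filtered} if, for some decomposition into cells, it is the union of a continuous well-ordered chain of cellular subcomplexes which starts at $0$ and has countable $\Gamma$-acyclic consecutive quotients.
\end{definition}

By Lemma~\ref{eklof}, a $\Gamma$-filtered complex is $\Gamma$-acyclic.

\subsection{Closure functions}

Let $\Omega$ be the set of cells of $C$. A \emph{closure function} is a map $f$ from the finite subsets of $\Omega$ to the countable subsets of $\Omega$ with $f(\emptyset)=\emptyset$. A set $A\subseteq\Omega$ is \emph{$f$-closed} if $f(a)\subseteq A$ for all finite $a\subseteq A$. Directed unions of $f$-closed sets are $f$-closed. Each $A$ lies in a least $f$-closed set $\cl_f(A)$. This is the union of the sets $\cl_f(a)$ for finite $a\subseteq A$, and it has cardinality at most $|A|+\aleph_0$.

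\begin{definition}
A property holds for \emph{almost all subcomplexes} of $C$ if there is a closure function $f$ such that every $f$-closed set, of whatever cardinality, spans a subcomplex with that property.
\end{definition}

Finitely many such properties can be imposed at once, by taking the union of the closure functions.

The definition does not depend on the decomposition into cells. Indeed, suppose $f$ works for a second decomposition with set of cells $\Omega'$. For finite $a\subseteq\Omega$, let $\sigma(a)$ be the least subset of $\Omega'$ whose span contains that of $a$; it is finite. Let $g(a)$ be the least subset of $\Omega$ whose span contains that of $\cl_f(\sigma(a))$; it is countable. A $g$-closed set $A$ then has the same span as the $f$-closed set $\bigcup_a\cl_f(\sigma(a))$, where $a$ runs over the finite subsets of $A$.

\begin{lemma}\label{hill}
If $C$ is $\Gamma$-filtered, then $C/D$ is $\Gamma$-acyclic for almost all subcomplexes $D$ of $C$.
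\end{lemma}

\begin{proof}
Use the cells given by the filtration $(C^\alpha)$. They fall into countable blocks, one for each quotient $C^{\alpha+1}/C^\alpha$. Let $f(a)$ consist of the blocks meeting $a$, together with the cells occurring in the boundaries of the cells in $a$. An $f$-closed set is a union of blocks and spans a subcomplex $D$. The images of the $C^\alpha$ filter $C/D$, and each consecutive quotient is either zero or $C^{\alpha+1}/C^\alpha$. Now apply Lemma~\ref{eklof}.
\end{proof}

\subsection{Constructing filtrations}

The next lemma is the argument of~\cite{EF}, written for cochains.

\begin{lemma}\label{EF}
Let $\kappa$ be an uncountable regular cardinal. Let $C$ be the union of a continuous chain $(C^\alpha)_{\alpha<\kappa}$ of cellular subcomplexes, each with fewer than $\kappa$ cells. Suppose that $C$ and all $C^\alpha$ are $\{j\}$-acyclic. Then for all $\alpha$ in some closed unbounded subset of $\kappa$, the map
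\[
Z^{j-1}(C^\beta,B)\to Z^{j-1}(C^\alpha,B)
\]
is onto whenever $\alpha<\beta<\kappa$ and $B\in\B$.
\end{lemma}

\begin{proof}
Otherwise the assertion fails on a stationary set $S$. Pass to a closed unbounded set and reindex. We may then assume that for each $\alpha\in S$ there are $B_\alpha\in\B$ and $u_\alpha\in Z^{j-1}(C^\alpha,B_\alpha)$ such that $u_\alpha$ does not extend to a cocycle on $C^{\alpha+1}$. For $\alpha\notin S$ put $B_\alpha=0$ and $u_\alpha=0$. Let $\tilde u_\alpha$ be the extension of $u_\alpha$ by zero to $C^{\alpha+1}$. Put $C^\kappa=C$ and $B_{<\alpha}=\bigoplus_{\gamma<\alpha}B_\gamma\in\B$.

For $\alpha\le\kappa$ we construct maps $b^\alpha\colon C^\alpha_{j-1}\to B_{<\alpha}$ such that $\delta b^\beta$ extends $\delta b^\alpha$ whenever $\alpha<\beta$. Start with $b^0=0$. Let $b^{\alpha+1}$ be the sum of $\tilde u_\alpha$ and the extension of $b^\alpha$ by zero. This works because $\delta\tilde u_\alpha$ vanishes on $C^\alpha$. At a limit ordinal $\alpha$, the earlier maps $\delta b^\gamma$ glue to a cocycle on $C^\alpha$ with values in $B_{<\alpha}$. By hypothesis this cocycle is $\delta b^\alpha$ for some $b^\alpha$.

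The cells are finitely generated, so the ordinals $\alpha<\kappa$ with $b^\kappa(C^\alpha_{j-1})\subseteq B_{<\alpha}$ form a closed unbounded set. Choose such an $\alpha$ in $S$. Let $v$ be the $B_\alpha$-component of the restriction of $b^\kappa$ to $C^{\alpha+1}$. Then $v$ vanishes on $C^\alpha$. Also $\delta v=\delta\tilde u_\alpha$, since $\delta b^\kappa$ extends $\delta b^{\alpha+1}$. So $\tilde u_\alpha-v$ is a cocycle on $C^{\alpha+1}$ extending $u_\alpha$, a contradiction.
\end{proof}

\begin{proposition}\label{decon}
If almost all subcomplexes of a cellular complex $C$ are $\Gamma$-acyclic, then $C$ is $\Gamma$-filtered.
\end{proposition}

\begin{proof}
Let $f$ be a closure function witnessing the hypothesis. Note that $C$ itself is $\Gamma$-acyclic. We use induction on the number $\kappa$ of cells, the case $\kappa\le\aleph_0$ being trivial. A subcomplex spanned by an $f$-closed set satisfies the same hypothesis as $C$. So it is $\Gamma$-filtered whenever it has fewer than $\kappa$ cells.

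\emph{Suppose $\kappa$ is singular.} We first change rings to make the cells projective. Let $T=\bigoplus_iT_i$ be the sum of a set of representatives of the finitely presented modules. Put $\Lambda=\End_R(T)^{\mathrm{op}}$, and let $e_i\in\Lambda$ be the idempotent corresponding to $T_i$. Since the $T_i$ are finitely generated, $T\otimes_\Lambda-$ is an equivalence from the category of direct sums of modules $\Lambda e_i$ to the category of direct sums of modules $T_i$. Thus each cellular complex $D$ corresponds to a complex $\widehat D$ of projective $\Lambda$-modules.

Complexes of $\Lambda$-modules in a fixed finite range of degrees are modules over a quotient of a triangular matrix ring over $\Lambda$. Let $\mathcal S$ be a set of representatives of the $\widehat D$ with $D$ countable and $\Gamma$-acyclic. These are countably presented. The $f$-closed sets of cardinality less than $\rho$ supply the families required by Fact~\ref{shelah}. Hence $\widehat C$ is $\mathcal S$-filtered. The consecutive quotients have projective terms, so the filtration is degreewise split. Applying $T\otimes_\Lambda-$ shows that $C$ is $\Gamma$-filtered.

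\emph{Suppose $\kappa$ is regular and uncountable.} Write $\Omega$ as the union of a continuous chain $(\Omega^\alpha)_{\alpha<\kappa}$ of $f$-closed sets of cardinality less than $\kappa$, with $\Omega^0=\emptyset$. Let $C^\alpha$ be the span of $\Omega^\alpha$. By Lemma~\ref{EF} we may assume that
\[
Z^{j-1}(C^{\alpha+1},B)\to Z^{j-1}(C^\alpha,B)\quad\text{is onto for all $\alpha$, $j\in\Gamma$, $B\in\B$.}\tag{$\dag$}
\]
As a graded module, $C$ is the direct sum of the quotients $C^{\alpha+1}/C^\alpha$, so filtrations of these quotients can be concatenated. By induction it is therefore enough to show that almost all subcomplexes of $Q=C^{\alpha+1}/C^\alpha$ are $\Gamma$-acyclic.

The complex $C^\alpha$ is $\Gamma$-filtered. By Lemma~\ref{hill} there is a closure function $g$ on $\Omega^\alpha$ such that every $g$-closed set spans a subcomplex $D'$ with $C^\alpha/D'$ $\Gamma$-acyclic. Define closure functions on $\Omega^{\alpha+1}$ and on $\Omega^{\alpha+1}\setminus\Omega^\alpha$, respectively, by
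\[
h(a)=f(a)\cup g(a\cap\Omega^\alpha),\qquad \bar h(a)=\cl_h(a)\setminus\Omega^\alpha.
\]
Let $\bar A$ be $\bar h$-closed and put $A=\cl_h(\bar A)$. Then $A$ is $f$-closed, $A\cap\Omega^\alpha$ is $g$-closed, and $A\setminus\Omega^\alpha=\bar A$. Let $D$ and $D'$ be the spans of $A$ and $A\cap\Omega^\alpha$. Then $\bar A$ spans the subcomplex $D/D'$ of $Q$.

Take $j\in\Gamma$ and $B\in\B$. An element of $Z^{j-1}(D',B)$ extends to a cocycle on $C^\alpha$ by Lemma~\ref{restrict}(1), and then to one on $C^{\alpha+1}$ by $(\dag)$. In particular it extends to a cocycle on $D$. Since $D$ is $\Gamma$-acyclic, Lemma~\ref{restrict}(2) gives $H^j(D/D',B)=0$, as required.
\end{proof}

\begin{corollary}[Descent]\label{descent}
Let $j\ge1$. Suppose that $C$ is $\{j\}$-acyclic and that almost all its subcomplexes are $\{j+1\}$-acyclic. Then almost all its subcomplexes are $\{j\}$-acyclic.
\end{corollary}

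\begin{proof}
By Proposition~\ref{decon} and Lemma~\ref{hill}, the quotient $C/D$ is $\{j+1\}$-acyclic for almost all $D$. Now use the exact sequence $H^j(C,B)\to H^j(D,B)\to H^{j+1}(C/D,B)$.
\end{proof}

\section{The rigidity theorem}\label{sec-rigid}

To use Corollary~\ref{descent} we need one degree in which almost all subcomplexes are known to be acyclic. A bound on injective dimension does not supply this directly, since a subcomplex of a resolution is usually not a resolution. The next lemma needs only $N$-exactness, which does pass to almost all subcomplexes.

\begin{lemma}\label{key}
Let $D$ be a cellular complex with $D_j$ projective for $j<s$. Suppose that $D$ is $N$-exact in degrees $s-n+1,\dots,s+1$. Then $H^{s+1}(D,B)=0$ for every $B\in\Def(N)$ with $\id B\le n$.
\end{lemma}

\begin{proof}
For any module $K$ there are natural maps
\[
\nu\colon H^j(D,K)\to\Hom_{\D(R)}(D,\Sigma^jK),
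\]
where $\D(R)$ is the derived category. We show that for $K=B$ and $j=s+1$ this map is both zero and injective.

Put $K^0=B$, and define $K^{a+1}$ by the pure exact sequence
\[
0\to K^a\to(K^a)^{++}\to K^{a+1}\to0.
\]
Each $K^a$ lies in $\Def(N)$ by Fact~\ref{def}. Each $D_j$ is a direct sum of finitely presented modules, so these sequences remain exact under $\Hom_R(D_j,-)$. We obtain connecting maps
\[
H^{s-n}(D,K^{n+1})\to H^{s-n+1}(D,K^n)\to\cdots\to H^{s+1}(D,K^0).
\]
All of them are onto, because $H^{s+1-a}(D,(K^a)^{++})=0$ for $0\le a\le n$ by Lemma~\ref{uniform}(3). Under $\nu$, their composite corresponds up to sign to composition with the Yoneda product of the first $n+1$ sequences. That product lies in $\Ext_R^{n+1}(K^{n+1},B)=0$. So $\nu$ vanishes on $H^{s+1}(D,B)$.

Now let $c\colon D_{s+1}\to B$ be a cocycle with $\nu(c)=0$. Consider the brutal truncations $0\to D_{<s}\to D\to D_{\ge s}\to0$. The chain map $c\colon D\to\Sigma^{s+1}B$ factors through $D_{\ge s}$. Since $\Sigma D_{<s}$ is a bounded complex of projectives in degrees at most $s$, we have $\Hom_{\D(R)}(\Sigma D_{<s},\Sigma^{s+1}B)=0$. Hence $c\colon D_{\ge s}\to\Sigma^{s+1}B$ is already zero in $\D(R)$.

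Take an injective resolution $0\to B\to I^0\to I^1\to\cdots$. The induced chain map $D_{\ge s}\to\Sigma^{s+1}I$ is null homotopic. For degree reasons a homotopy has just one component, $b\colon D_s\to I^0$. The homotopy equations say that $b\circ d=c$ and that the composite $D_s\to I^0\to I^1$ is zero. So $b$ takes values in $B$, and $c$ is a coboundary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Choose an exact sequence
\[
0\to Y\to P_{s-1}\to\cdots\to P_0\to M\to0
\]
with each $P_j$ free. Every module is a pure quotient of a direct sum of finitely presented modules. So $Y$ has a pure exact resolution $\cdots\to G_1\to G_0\to Y\to0$ by such direct sums. Splicing and truncating gives a cellular complex
\[
C:\quad G_2\to G_1\to G_0\to P_{s-1}\to\cdots\to P_0,
\]
with $G_0$ in degree $s$. For every left module $K$ and right module $E$,
\[
H^j(C,K)\cong\Ext^j_R(M,K),\qquad H_j(E\otimes_RC)\cong\Tor^R_j(E,M)\qquad(1\le j\le s).
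\]
By purity we also have $H_{s+1}(E\otimes_RC)=0$.

Thus $(*)$ shows that $C$ is $N$-exact in degrees $s-n+1,\dots,s+1$. The same is true of almost all subcomplexes of $C$. To see this, let a closure function assign to a finite set of cells the cells of a complex $F'$ as in Lemma~\ref{uniform}(2), where $F$ is the least cellular subcomplex containing that set. By Lemma~\ref{key}, almost all subcomplexes of $C$ are $\{s+1\}$-acyclic.

Since $\sid N\le n$, the complex $C$ is $\{j\}$-acyclic for $n<j\le s$. Apply Corollary~\ref{descent} for $j=s,s-1,\dots,n+1$ in turn. We find that almost all subcomplexes of $C$ are $\Gamma$-acyclic, where $\Gamma=\{n+1,\dots,s+1\}$. By Proposition~\ref{decon}, $C$ is $\Gamma$-filtered.

Let $K\in\Def(N)$ and $n<j\le s$. By Lemma~\ref{countable}, $H^j(-,K)$ vanishes on each consecutive quotient of the filtration. So $\Ext^j_R(M,K)\cong H^j(C,K)=0$ by Lemma~\ref{eklof}. Applying this to $K^{++}$ gives
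\[
\Tor_j^R(K^+,M)^+\cong\Ext^j_R(M,K^{++})=0.\qedhere
\]
\end{proof}

\section{Injective dimension on a definable class}\label{sec-def}

\subsection{Finding gaps}

We now show that a short stretch of small terms, anywhere high in a resolution, produces a gap. This is a local form of the passage from $\Ext$ to $\Tor$ behind the results of~\cite{Em2,DZ}. We give a direct proof.

\begin{lemma}\label{sigma}
Suppose $\sid N\le n$ and $B\in\B$. Let $\Pi\subseteq B^{\omega_1}$ be the submodule of families with countable support. Then $\id\Pi\le n$.
\end{lemma}

\begin{proof}
Put $S=B^{(\omega_1)}$ and $W=S^\omega/S^{(\omega)}$. Both $S^\omega$ and $S^{(\omega)}$ have injective dimension at most $n$, and hence so does $W$. Since $\id S\le n$, it is enough to show that $\Pi/S$ is a direct summand of $W$.

The classical construction of an Aronszajn tree~\cite[Chapter~II, \S5]{Kunen} gives injections $e_\alpha\colon\alpha\to\omega$, for $\alpha<\omega_1$, such that $e_\alpha$ and $e_\beta|_\alpha$ differ in only finitely many places whenever $\alpha<\beta$. View the elements of $S^\omega$ as arrays indexed by $\omega\times\omega_1$.

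If $y\in\Pi$ is supported in $\alpha$, send it to the array with entry $y_\xi$ at $(e_\alpha(\xi),\xi)$ for each $\xi<\alpha$, and zero elsewhere. Conversely, an array $z\in S^\omega$ is supported in $\omega\times\alpha$ for some $\alpha<\omega_1$; send it to the family $(z_{e_\alpha(\xi),\xi})_{\xi<\alpha}$, extended by zero. In both cases, enlarging $\alpha$ changes only finitely many entries. So we obtain $R$-linear maps $\Pi/S\to W\to\Pi/S$ whose composite is the identity.
\end{proof}

\begin{proposition}\label{window}
Suppose $\sid N\le n$ and $j>n$. Let $P$ be a free resolution of $M$ in which $P_{j-1},\dots,P_{j+2}$ have rank at most $\aleph_1$. Then $\Tor^R_j((N^+)^I,M)=0$ for every set $I$.
\end{proposition}

\begin{proof}
Let $C$ be the complex formed by these four terms, with copies of $R$ as cells. Write it as the union of a continuous chain $(D^\alpha)_{\alpha<\omega_1}$ of countable cellular subcomplexes. Put $B=N^{(\omega)}$, let $\Pi$ be as in Lemma~\ref{sigma}, and let $i$ be $j$ or $j+1$.

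For each $\alpha$ choose $u_\alpha\in Z^i(D^\alpha,B)$, taking it not to be a coboundary whenever this is possible. Let $\tilde u_\alpha\colon P_i\to B$ be its extension by zero. Since $\delta\tilde u_\alpha$ vanishes on $D^\alpha$, the family $(\delta\tilde u_\alpha)_\alpha$ is a cocycle $P_{i+1}\to\Pi$. By Lemma~\ref{sigma} it equals $\delta b$ for some $b=(b_\alpha)\colon P_i\to\Pi$.

For all $\alpha$ in a closed unbounded set, $b(D_i^\alpha)$ is supported in $\alpha$, so that $b_\alpha$ vanishes on $D^\alpha$. Then $\tilde u_\alpha-b_\alpha$ is a cocycle on $P$ extending $u_\alpha$. As $\Ext^i_R(M,B)=0$, it follows that $u_\alpha$ is a coboundary. By the choice of $u_\alpha$, this means $H^i(D^\alpha,B)=0$.

By Lemma~\ref{countable}, $D^\alpha$ is therefore $N$-exact in degree $j$ for unboundedly many $\alpha$. Hence so is $C$, which is the assertion.
\end{proof}

\subsection{The criterion}

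\begin{proof}[Proof of Theorem~\ref{B}]
Assume (1). Then $\sid N\le n$. The character module of $(N^+)^I$ is $(N^{(I)})^{++}$, which lies in $\Def(N)$. So $(N^+)^I$ has flat dimension at most $n$, and every module has a gap.

Assume (2). Theorem~\ref{A} gives $\Tor^R_{n+1}((N^+)^I,R/\mathfrak a)=0$ for every finitely generated left ideal $\mathfrak a$. So each $(N^+)^I$ has flat dimension at most $n$. Then every module $M$ satisfies $(*)$ with $s=2n+1$. A second application of Theorem~\ref{A} gives $\Ext^{n+1}_R(M,K)=0$ for all $M$ and all $K\in\Def(N)$.

For the last statement, suppose the terms in degrees $m,\dots,m+n+2$ have rank at most $\aleph_1$, where $m\geq n$. Proposition~\ref{window} applies for $m<j\le m+n$. This gives a gap with $s=m+n$ if $n\geq1$. If $n=0$, every module has a gap.
\end{proof}

Suppose that every finitely generated left ideal of $R$ can be presented with at most $\aleph_1$ relations. This includes the left coherent rings. By induction on the rank of the target, the kernel of a map between finitely generated free modules is generated by at most $\aleph_1$ elements. By taking unions, the same holds for free modules of rank at most $\aleph_1$. So every finitely presented module has a free resolution with all terms of rank at most $\aleph_1$.

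\begin{corollary}\label{coherent}
Over such a ring, every module $N$ satisfies
\[
\sid N=\sup\{\,\id K\mid K\in\Def(N)\,\}.
\]
In particular, elementarily equivalent modules have the same $\sid$. If all direct sums of copies of one injective cogenerator have injective dimension at most $n$, then so do all FP-injective modules.
\end{corollary}

\begin{proof}
The formula follows from Theorem~\ref{B}. Elementarily equivalent modules generate the same definable class. An FP-injective module is a pure submodule of a product of copies of any injective cogenerator.
\end{proof}

\section{The Gedrich--Gruenberg equality}\label{sec-silp}

We use three known results. First, a module of finite projective dimension has projective dimension at most $\silp R$~\cite{GG}. Second, if the finite projective dimensions of $R$-modules are bounded by $n$, then every flat module has projective dimension at most $n$~\cite[Proposition~6]{Jensen1}. Third, $\silp R=\spli R$ when both are finite~\cite{GG}.

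\begin{proof}[Proof of Theorem~\ref{C}]
Take $N=R$. The injective right modules are exactly the direct summands of the modules $(R^+)^I$.

Suppose first that every injective right module has flat dimension at most $n$. Then (2) fails. Since $R\cong R^{\mathrm{op}}$, every injective left module also has flat dimension at most $n$. Flat modules have projective dimension at most $n$, so $\spli R\le2n$. Hence $\spli R=n$.

Otherwise some injective right module has flat dimension greater than $n$. Then (1) fails, again because $R\cong R^{\mathrm{op}}$. There is a finitely generated left ideal $\mathfrak a$ such that $\Tor^R_{n+1}(-,R/\mathfrak a)$ is nonzero on some injective module. By Theorem~\ref{A}, $R/\mathfrak a$ has no gap. For each $j>n$ choose an injective right module $E_j$ with $\Tor^R_j(E_j,R/\mathfrak a)\ne0$ if there is one, and put $E_j=0$ if not. Each $E_j$ is a direct summand of $E=\prod_jE_j$, so $E$ satisfies (2).

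Under the final hypothesis of the theorem, every $R/\mathfrak a$ has a gap by Theorem~\ref{B}. So the second case cannot occur.
\end{proof}

\begin{remark}
We do not know whether the condition on gaps can be removed from Theorem~\ref{B}(2) over an arbitrary ring. Removing it for $N=R$ would exclude alternative~(2) of Theorem~\ref{C}. In our argument the gap is used only once, in Lemma~\ref{key}, to start the descending induction.
\end{remark}

\end{document}
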